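\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem*{HenselLemma}{Hensel's Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\maxm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\acl}{acl}

\begin{document}

\title[Nearest centers in henselian valued fields]{Nearest centers and quantifier elimination in henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Flenner's decomposition theorem for henselian valued fields of characteristic $0$, with the same bounds and in every residue characteristic. To compute the leading term of $f(x)$, one expands $f$ around whichever root of a derivative of $f$ lies nearest to $x$. Both of Flenner's applications follow: an explicit elimination of field quantifiers, obtained by iterating one equivalence, and the description of definable subsets of the field by leading terms of linear polynomials.
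\end{abstract}

\maketitle

\section{Introduction}

Cohen's decision procedure for the $p$-adic numbers \cite{coh} rests on cutting the field into pieces on which a given polynomial, expanded around a suitable center, shows only bounded cancellation among its terms. Denef \cite{den1} and Pas \cite{pas} developed this into cell decomposition, and Weispfenning \cite{wei} gave effective elimination procedures for classes of henselian fields. For arbitrary henselian fields of characteristic $0$, Basarab \cite{bas} and Kuhlmann \cite{kuh} eliminated quantifiers relative to auxiliary structures that are now usually presented as the leading term sorts.

Flenner \cite{fle} proved that such a field can be partitioned into finitely many swiss cheeses, on each of which the leading term of a given polynomial $f(x)$ is computed from a leading term of $x-c$, for a root $c$ of a derivative of $f$. From this he obtained a constructive relative quantifier elimination, and an analogue of Holly's description \cite{hol} of the definable subsets of an algebraically closed valued field. His partition is built by a double induction. His elimination combines it with a case analysis for intersections of balls and four successive reductions of the formula.

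Several other routes are known. Cluckers and Loeser \cite[\S7.2]{cl} follow the scheme of Cohen and Denef and construct cells inductively. In residue characteristic $0$, a partition adapted to a polynomial is also given by its Newton tree \cite[\S3.7]{adh}. The theorems of Basarab and Kuhlmann rely on the structure theory of valued field extensions. Hrushovski and Kazhdan \cite[\S12]{hk} derive the residue characteristic $0$ case from the theory of algebraically closed valued fields, and Denef \cite{den2} uses monomialization. See also the account in \cite[\S3.2]{rk}.

Our aim is to prove all three of Flenner's results directly from Hensel's Lemma. Two observations shorten the argument. First, the partition need not be constructed step by step. Among the roots of the derivatives of $f$, the one \emph{nearest} to $x$ is always a good center, since too much cancellation would produce a nearer one. Second, the elimination never has to say that a center is the nearest. A well-defined sum of leading terms gives the right answer around \emph{any} center, so it is enough to assert that some center gives well-defined sums. Thus we never express membership in a piece, intersect balls inside a formula, or list all the roots of a polynomial. What remains is one equivalence and one induction on degree. Neither field extensions nor the compactness theorem are used.

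The ingredients have earlier sources. The notion of collision and the chain of inequalities in Proposition \ref{nearest} are taken from \cite[Definition 3.1 and Proposition 3.2]{fle}. Detecting a root of $f$ by a collision around roots of its proper derivatives is the idea of the last step of \cite[Proposition 4.3]{fle}. Lowering degrees by differentiation and division goes back to Cohen. Closest centers are also familiar from statements of $p$-adic preparation, as in \cite[Proposition 1.3]{clu}. What we add is the use of the nearest root in place of the inductive construction, and the resulting form of the elimination in Propositions \ref{star} and \ref{step}.

Section \ref{leadingterms} contains the two elementary facts that we need, and Section \ref{decomposition} proves the decomposition. Section \ref{qe} treats quantifier elimination and relative decidability, and Section \ref{subsets} the definable subsets of the field. Numbered references to \cite{fle} are to its arXiv version. None of its results is assumed.

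\section{Leading terms}
\label{leadingterms}

\subsection{Definitions and notation}

Throughout, $K$ is a valued field of characteristic $0$, with valuation $v$, value group $V$, valuation ring $\cO$ and maximal ideal $\maxm$. The residue characteristic is arbitrary.

A \emph{ball} is $K$, a singleton, or a set defined by $v(x-c)>\gamma$ or by $v(x-c)\geq\gamma$. As in \cite{fle}, the radius $\gamma$ may lie in the divisible hull of $V$. A \emph{swiss cheese} is a ball with finitely many balls removed. Two balls are nested or disjoint, so a finite intersection of balls and complements of balls is a (possibly empty) swiss cheese.

\begin{defn}
For nonzero $r\in\cO$, the \emph{leading term structure} $\RV_r$ is the multiplicative monoid $K^\times/(1+r\maxm)\cup\{0\}$, with natural map $\rv_r:K\to\RV_r$. If $r$ divides $s$ in $\cO$, the projection $\RV_s\to\RV_r$ is also written $\rv_r$. For $\xi_0,\ldots,\xi_d,\zeta\in\RV_r$ we write
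$$\xi_0+\cdots+\xi_d\approx\zeta$$
if $\zeta=\rv_r(z_0+\cdots+z_d)$ for some $z_i\in K$ with $\rv_r(z_i)=\xi_i$. The ternary relation $\xi_0+\xi_1\approx\zeta$ is denoted by $\oplus$.
\end{defn}

In \cite{fle} this structure is indexed by $\delta=v(r)$, and its zero is called $\infty$. For $x\neq0$ we have $\rv_r(z)=\rv_r(x)$ exactly when $v(z-x)>v(x)+v(r)$.

The set of sums $z_0+\cdots+z_d$ in the definition is stable under multiplication by $1+r\maxm$. Hence $\xi_0+\cdots+\xi_d\approx\zeta$ holds if and only if there is $\eta$ with $\xi_0+\cdots+\xi_{d-1}\approx\eta$ and $\eta+\xi_d\approx\zeta$. Sums of any length are therefore definable from $\oplus$.

\begin{prop}
\label{sums}
Let $x_0,\ldots,x_d\in K$ be not all zero, and let $\mu=\min_i v(x_i)$. Then for $z\in K$,
$$\rv_r(x_0)+\cdots+\rv_r(x_d)\approx\rv_r(z)\iff v\Big(z-\sum_i x_i\Big)>\mu+v(r).$$
\end{prop}

\begin{proof}
If $v(x_j)=\mu$, the set of sums of representatives is $\sum_i x_i(1+r\maxm)=\sum_i x_i+x_jr\maxm$. As just noted, it is a union of fibers of $\rv_r$.
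\end{proof}

\subsection{Henselian fields}

For the rest of the paper $K$ is \emph{henselian}, meaning that the following holds.

\begin{HenselLemma}
If $Q\in\cO[T]$, every simple root of the reduction of $Q$ in $\cO/\maxm$ is the residue of a root of $Q$ in $\cO$.
\end{HenselLemma}

We use it only through this standard consequence.

\begin{prop}
\label{newton}
If $P\in\cO[T]$ and $v(P(1))>2v(P'(1))$, then $P$ has a root $t\in 1+\maxm$ with $v(t-1)=v(P(1))-v(P'(1))$.
\end{prop}

\begin{proof}
If $P(1)=0$, take $t=1$. Otherwise put $h=P(1)/P'(1)$. Both $h$ and $h^2/P(1)$ lie in $\maxm$, so $P(1+hT)/P(1)$ lies in $\cO[T]$ and reduces to $1+T$. It has a root $u$ of residue $-1$, and we take $t=1+hu$.
\end{proof}

\section{Decomposition}
\label{decomposition}

\subsection{Collisions}

Let $f\in K[X]$ have degree at most $d$. Given $c\in K$, write
$$f=\sum_{i=0}^d a_i(X-c)^i,\qquad a_i=f^{(i)}(c)/i!.$$
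For $x\in K$, we call the elements $a_i(x-c)^i$ the \emph{terms} of $f$ at $x$ around $c$.

\begin{defn}
Let $\mu_f(c,x)$ be the least valuation of a term. The \emph{severity} of the collision among the terms is
$$\ep_f(c,x)=v(f(x))-\mu_f(c,x)\geq0,$$
with the convention that it is $0$ if all terms vanish. For $\xi\in\RV_r$, put
$$f[c,\xi]=\Big\{\zeta\in\RV_r\ \Big|\ \sum_{i=0}^d\rv_r(a_i)\,\xi^i\approx\zeta\Big\}.$$
\end{defn}

Note that $\ep_f(c,c)=0$. If $f\neq0$ and $x\neq c$, we may choose a term $\sigma\neq0$ of least valuation and form
\begin{equation}
\label{scaled}
P(T)=\frac{f(c+(x-c)T)}{\sigma}=\sum_{i=0}^d p_iT^i,\qquad p_i=\frac{a_i(x-c)^i}{\sigma}.
\end{equation}
Then $P\in\cO[T]$, one of its coefficients is $1$, and $v(P(1))=\ep_f(c,x)$.

\begin{prop}
\label{evaluate}
Let $\xi=\rv_r(x-c)$.
\begin{enumerate}[(i)]
\item $\rv_r(f(x))\in f[c,\xi]$.
\item If some term is nonzero, then $0\in f[c,\xi]$ if and only if $\ep_f(c,x)>v(r)$.
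\item If $r=nq$ with $n,q\in\cO$ and $\ep_f(c,x)\leq v(q)$, then every element of $f[c,\xi]$ projects to $\rv_n(f(x))$.
\end{enumerate}
\end{prop}

\begin{proof}
If all terms vanish, then $f(x)=0$ and $f[c,\xi]=\{0\}$. Otherwise, by Proposition \ref{sums},
\begin{equation}
\label{ball}
\rv_r(z)\in f[c,\xi]\iff v(z-f(x))>\mu_f(c,x)+v(r).
\end{equation}
Take $z=f(x)$ for (i) and $z=0$ for (ii). In (iii), $\mu_f(c,x)+v(r)\geq v(f(x))+v(n)$.
\end{proof}

\subsection{The decomposition}

A \emph{set of centers} for $f$ is a finite nonempty set $C\subseteq K$ containing every root in $K$ of each nonzero polynomial among $f,f',f'',\ldots$. If $f$ is not constant, these roots themselves form a set of centers, since one of the derivatives is linear. A point $c\in C$ is \emph{nearest} to $x$ if it maximizes $v(x-c)$.

\begin{prop}
\label{nearest}
Let $C$ be a set of centers for $f$, and let $c\in C$ be nearest to $x$. If $m\leq d$ is the largest index of a term of least valuation, then
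$$\ep_f(c,x)\leq 2^m v(m!).$$
In particular $\ep_f(c,x)\leq v(q)$, where $q=(d!)^{2^d}$.
\end{prop}

\begin{proof}
We may assume $f\neq0$ and $x\neq c$. Form $P$ as in \eqref{scaled} with $\sigma=a_m(x-c)^m$. Then $p_m=1$ and $p_i\in\maxm$ for $i>m$, so $v(P^{(m)}(1))=v(m!)$.

For $k<m$, the polynomial $P^{(k)}$ has no root $t\in1+\maxm$. Otherwise $c+(x-c)t$ would be a root of $f^{(k)}\neq0$, hence a point of $C$, and it would be strictly nearer to $x$ than $c$ is. So Proposition \ref{newton} gives $v(P^{(k)}(1))\leq2v(P^{(k+1)}(1))$ for all $k<m$. Therefore $v(P(1))\leq2^mv(m!)$.
\end{proof}

The decomposition \cite[Propositions 3.4 and 3.5]{fle} now only requires us to sort the points of $K$ by their nearest center.

\begin{prop}
\label{decomp}
Let $f\in K[X]$ have degree $d$, let $C$ be a set of centers for $f$, and let $q=(d!)^{2^d}$. Then $K$ has a finite partition into swiss cheeses $U$, each equipped with a center $c\in C$ and an index $m\leq d$, such that the following hold for all $x\in U$, where $f=\sum a_i(X-c)^i$.
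\begin{enumerate}[(i)]
\item The largest index of a term of least valuation is $m$, and
$$v(a_m(x-c)^m)\leq v(f(x))\leq v(a_m(x-c)^m)+2^mv(m!).$$
\item For every nonzero $r\in\cO$,
$$\rv_r(f(x))=\rv_r\Big(\sum_{i=0}^d\rv_{rq}(a_i)\,\rv_{rq}(x-c)^i\Big),$$
in the sense that every value of the sum projects to $\rv_r(f(x))$.
\end{enumerate}
The pieces are definable over $C$ and the coefficients of $f$.
\end{prop}

\begin{proof}
List $C$ without repetition as $c_1,\ldots,c_k$. For $i\neq j$, the set
$$B_{ij}=\{x\mid v(x-c_i)>v(x-c_j)\}=\{x\mid v(x-c_i)>v(c_i-c_j)\}$$
is a ball. The first center nearest to $x$ is $c_i$ exactly when $x\in B_{ij}$ for all $j<i$ and $x\notin B_{ji}$ for all $j>i$. This partitions $K$ into swiss cheeses.

From the piece belonging to $c$, split off $\{c\}$, and divide the rest according to the value of $m$. For $x\neq c$, a given value of $m$ is specified by a conjunction of conditions
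$$(j-i)\,v(x-c)>v(a_i)-v(a_j)\qquad(i<j,\ a_ia_j\neq0)$$
and negations of such conditions. Each condition defines a ball, so the new pieces are again swiss cheeses. Now (i) is Proposition \ref{nearest}, and (ii) follows by Proposition \ref{evaluate}(iii).
\end{proof}

To decompose a given swiss cheese, intersect it with these pieces. To treat several polynomials at once, use a common set of centers and subdivide according to the index $m$ of each. In residue characteristic $0$ we have $v(q)=0$, so there is no cancellation at all.

\section{Quantifier elimination}
\label{qe}

The \emph{leading term language} has a field sort with the ring language, a sort $\RV_n$ with multiplication and $\oplus$ for each integer $n\geq1$, the maps $\rv_n$, and the projections. We allow arbitrary further structure on the leading term sorts, including new sorts. In residue characteristic $0$ every $\RV_n$ equals $\RV_1$. In residue characteristic $p$ it equals $\RV_{p^e}$, where $p^e$ is the largest power of $p$ dividing $n$. So this covers the languages of \cite[\S4]{fle}. The equivalences below hold in every henselian field of characteristic $0$, whatever the further structure.

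An \emph{$\RV$-formula} is one that does not involve the field sort. A field equation $g=0$ can be written $\rv_n(g)=0$, and finitely many indices can be replaced by a common multiple. Thus any formula without field quantifiers can be put in the form
\begin{equation}
\label{form}
\varphi(x):\quad\theta\big(\rv_n(g_1(x,y)),\ldots,\rv_n(g_k(x,y)),z\big),
\end{equation}
where $\theta$ is an $\RV$-formula and $g_j\in\bbZ[X,y]$. Here $x$ is one field variable, $y$ lists the other field variables, and $z$ lists the remaining variables. We suppress $y$ and $z$. Degrees and derivatives refer to $X$. A polynomial can always be added to the list $g_1,\ldots,g_k$ as a dummy argument of $\theta$.

We attach two things to $\varphi$. The first is a formula that evaluates $\varphi$ around a center. Let $d\geq1$ bound the degrees of the $g_j$, and put $N=n\,(d!)^{2^d}$. For a field variable $c$ and a variable $\xi$ of sort $\RV_N$, define
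$$\varphi^*(c,\xi):\quad\exists\zeta_1,\ldots,\zeta_k\in\RV_n\ \Big(\theta(\zeta_1,\ldots,\zeta_k)\wedge\bigwedge_{j}\rv_n\big(g_j[c,\xi]\big)=\{\zeta_j\}\Big).$$
This formula has no field quantifiers, because the coefficients $g_j^{(i)}(c)/i!$ are polynomials over $\bbZ$ in $c$ and $y$.

The second is a set of centers. For $h\in\bbZ[X,y]$ of positive degree, with leading coefficient $\ell_h\in\bbZ[y]$, let $\rho_h(c)$ be the formula
$$\ell_h\neq0\wedge h(c)=0.$$
Let $\cH$ consist of $X$ and of all polynomials of positive degree obtained from some $g_j^{(i)}$, $i\geq0$, by keeping only its terms up to some degree. For each value of $y$, put
$$C=\Big\{c\in K\ \Big|\ \bigvee_{h\in\cH}\rho_h(c)\Big\}.$$
This set is finite and contains $0$. It is a set of centers for every $g_j$: if $g_j^{(i)}$ has degree $e\geq1$ after $y$ is specialized, its roots satisfy $\rho_h$, where $h$ is its truncation at degree $e$.

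\begin{prop}
\label{star}
For all $x,c\in K$, if $\varphi^*(c,\rv_N(x-c))$ holds, then so does $\varphi(x)$. The converse is true when $c$ is a point of $C$ nearest to $x$. In particular,
\begin{equation}
\label{union}
\varphi(x)\iff\bigvee_{c\in C}\varphi^*(c,\rv_N(x-c)).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{evaluate}(i), the only possible witnesses are $\zeta_j=\rv_n(g_j(x))$. If $c$ is nearest to $x$, then $g_j[c,\rv_N(x-c)]$ does project onto $\{\zeta_j\}$, by Propositions \ref{nearest} and \ref{evaluate}(iii).
\end{proof}

The next equivalence is the elimination step. It trades a quantifier over the roots of $f$ for a quantifier over $C$. The point is that $C$ is built from the $g_j$ alone, and need not contain the roots of $f$.

\begin{prop}
\label{step}
Let $f\in\bbZ[X,y]$ have degree at most $d$, and suppose that $f'$ is among the $g_j$. Put $M=(d!\,N)^2$. Then
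$$\exists x\,\big(f(x)=0\wedge\varphi(x)\big)\iff\exists c\in C\ \exists\xi\in\RV_M\,\big(0\in f[c,\xi]\wedge\varphi^*(c,\rv_N(\xi))\big).$$
\end{prop}

\begin{proof}
Given $x$ as on the left, take $c\in C$ nearest to $x$ and $\xi=\rv_M(x-c)$. Propositions \ref{evaluate}(i) and \ref{star} give the right side.

Conversely, given $c$ and $\xi$, choose $x$ with $\rv_M(x-c)=\xi$. By Proposition \ref{star}, $\varphi$ holds at $c+(x-c)t$ for every $t\in1+N\maxm$. It is enough to find a root of $f$ among these points, so we may assume $f(x)\neq0$. Proposition \ref{evaluate}(ii) gives $\ep_f(c,x)>v(M)$. In particular $x\neq c$, and the polynomial $P$ of \eqref{scaled} satisfies
\begin{equation}
\label{large}
2v(d!\,N)<v(P(1))<\infty.
\end{equation}

We now bound $v(P'(1))$. Some $p_i$ is a unit and $P(1)=\sum p_i$ is not, so some $p_i$ with $i\geq1$ is a unit. Hence $\min_i v(ip_i)\leq v(d!)$. The elements $ip_i$, $i\geq1$, are the terms of $f'$ at $x$ around $c$, multiplied by $(x-c)/\sigma$. Therefore these terms are not all zero, and
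$$v(P'(1))\leq\ep_{f'}(c,x)+v(d!).$$
By \eqref{large} we have $\maxm\neq0$, so \eqref{ball} shows that $f'[c,\rv_N(\xi)]$ has a nonzero element. According to $\varphi^*$, this set projects to a single element of $\RV_n$, so it does not contain $0$. Thus $\ep_{f'}(c,x)\leq v(N)$ by Proposition \ref{evaluate}(ii), and $v(P'(1))\leq v(d!\,N)$.

Together with \eqref{large}, Proposition \ref{newton} now yields a root $t$ of $P$ with $v(t-1)>v(d!\,N)\geq v(N)$. Then $c+(x-c)t$ is the required root of $f$.
\end{proof}

We can now prove \cite[Proposition 4.3]{fle}.

\begin{prop}
\label{elim}
There is an explicit procedure that turns each formula of the leading term language into a formula without field quantifiers, equivalent to it in all henselian valued fields of characteristic $0$.
\end{prop}

\begin{proof}
Working from the innermost quantifier outwards, it suffices to treat $\exists x\,\varphi(x)$ with $\varphi$ as in \eqref{form}. By \eqref{union} and the surjectivity of $\rv_N$, this is equivalent to
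$$\bigvee_{h\in\cH}\exists c\,\big(\rho_h(c)\wedge\exists\xi\,\varphi^*(c,\xi)\big).$$
So it suffices to eliminate the quantifier from formulas
\begin{equation}
\label{root}
\exists x\,\big(\rho_f(x)\wedge\varphi(x)\big).
\end{equation}
We do this by induction on $d=\deg f\geq1$, for all $\varphi$ without field quantifiers at once.

Write $\varphi$ as in \eqref{form}. Division with remainder gives $e\geq0$ and $\tilde g_j\in\bbZ[X,y]$ of degree less than $d$ such that $\ell_f^eg_j\equiv\tilde g_j\pmod f$. When $\rho_f(x)$ holds, $\rv_n(g_j(x))$ is the unique $\zeta$ with $\rv_n(\ell_f^e)\,\zeta=\rv_n(\tilde g_j(x))$. After rewriting $\varphi$ in terms of $\ell_f^e$ and the $\tilde g_j$, we may therefore assume that every $g_j$ has degree less than $d$.

If $d=1$, then $x$ no longer occurs in $\varphi$, and \eqref{root} is equivalent to $\ell_f\neq0\wedge\varphi$. If $d\geq2$, add $f'$ to the $g_j$. By Proposition \ref{step}, \eqref{root} is equivalent to
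$$\ell_f\neq0\wedge\bigvee_{h\in\cH}\exists c\,\Big(\rho_h(c)\wedge\exists\xi\in\RV_M\,\big(0\in f[c,\xi]\wedge\varphi^*(c,\rv_N(\xi))\big)\Big).$$
Each disjunct has the form \eqref{root} with $h$ in place of $f$. Every $h\in\cH$ has degree less than $d$, so the induction hypothesis applies.
\end{proof}

\begin{example}
Take $f=X^2-y$, with $\theta$ always true, $n=1$, $d=2$ and $g_1=f'=2X$. Then $C=\{0\}$ and $\varphi^*(0,\xi)$ always holds. Proposition \ref{step} says that $y$ is a square in $K$ if and only if $\rv_M(y)$ is a square in $\RV_M$, where $M=2^{10}$. We have made no attempt to keep $M$ small.
\end{example}

Relative decidability \cite[Proposition 4.4]{fle} follows. Any further structure on the leading term sorts is here assumed to be in an effectively given language.

\begin{prop}
The theory of a henselian valued field of characteristic $0$ is decidable relative to the theory of its leading term structure $\langle\RV_n\rangle_{n\geq1}$.
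\end{prop}

\begin{proof}
Proposition \ref{elim} turns a sentence into one of the form $\theta(\rv_n(b_1),\ldots,\rv_n(b_k))$ with $b_j\in\bbZ$. It remains to define these constants by $\RV$-formulas, effectively. The elements $0$ and $1$ are definable from multiplication, and $\rv_n(-1)$ is the unique $\eta$ with $1+\eta\approx0$. For $b\geq1$, Proposition \ref{sums} shows that $\rv_n(b)$ is the projection of any value of the $b$-fold sum $1+\cdots+1$ in $\RV_{nb}$. Negative integers are then obtained by multiplication.
\end{proof}

\section{Definable subsets of $K$}
\label{subsets}

Flenner's analogue of Holly's theorem \cite[Proposition 5.1]{fle} can be read off from \eqref{union}. The language is that of Section \ref{qe}, and the parameters may come from any of its sorts.

\begin{prop}
Let $S\subseteq K$ be definable over $A$. There are $c_1,\ldots,c_s\in K\cap\acl(A)$, an integer $N\geq1$, and a set $D\subseteq\RV_N^s$ defined by an $\RV$-formula with parameters in $\acl(A)$, such that
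$$S=\big\{x\in K\ \big|\ \langle\rv_N(x-c_1),\ldots,\rv_N(x-c_s)\rangle\in D\big\}.$$
One may take $N=1$ in residue characteristic $0$, and $N$ a power of $p$ in residue characteristic $p$.
\end{prop}

\begin{proof}
By Proposition \ref{elim}, $S$ is defined by a formula $\varphi$ as in \eqref{form}, with $y$ and $z$ evaluated in $A$. The associated set $C=\{c_1,\ldots,c_s\}$ is finite and definable over $A$, so it lies in $\acl(A)$. By \eqref{union} we may take
$$D=\Big\{\langle\xi_1,\ldots,\xi_s\rangle\ \Big|\ \bigvee_i\varphi^*(c_i,\xi_i)\Big\}.$$
The parameters of this $\RV$-formula are $z$ and the leading terms of finitely many elements of $\bbZ[y,c_1,\ldots,c_s]$. The last assertion holds because $\RV_N$ depends only on $v(N)$.
\end{proof}

The proof gives a little more than the statement. The set $S$ is a finite union of translates $c_i+\rv_N^{-1}(D_i)$, where $D_i\subseteq\RV_N$ is defined by $\varphi^*(c_i,\xi)$. Moreover, when $S$ varies in a definable family, the integer $N$, the formula $\varphi^*$ and the formula defining $C$ stay the same.

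\end{document}
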